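\documentclass[oneside]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The BTM on $\ZZ^d$ with slowly varying traps]{Scaling limits in all dimensions for the Bouchaud trap model with slowly varying traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bouchaud trap model on $\ZZ^d$, symmetric or asymmetric, when the tail of the trap depths is an arbitrary slowly varying function. Croydon and Muirhead proved an annealed functional limit theorem for the symmetric model on $\ZZ$. We prove one in every dimension, and for $d\ge2$ it holds in almost every trapping landscape. The limit is a Brownian motion time-changed by the inverse of an extremal process, and the two are independent when $d\ge 2$. The convergence holds in the strengthened sense predicted by Croydon and Muirhead. We also show that the walk sits exactly at a single identified trap, and that it ages with the same correlation function in all dimensions.
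\end{abstract}
\maketitle

\section{Introduction}

The Bouchaud trap model (BTM), which goes back to \cite{Bouchaud}, describes a random walk delayed by traps of random depth. When the tail of the depths is slowly varying, the deepest trap found so far accounts for almost all of the elapsed time. The same mechanism governs spin-glass dynamics on subexponential time scales \cite{BG,BGS} and biased walks on critical trees \cite{CFK}. In this paper we determine the scaling limit of the BTM on $\ZZ^d$ in this regime, for every $d\ge1$.

We begin with the model. The \emph{trapping landscape} $\tau=(\tau_x)_{x\in\ZZ^d}$ is a family of i.i.d.\ strictly positive random variables, with law $\PP$ and expectation $\EE$. We suppose that $L(u):=1/\PP(\tau_0>u)$ is finite and slowly varying:
\begin{equation}\label{eq:slow}
\lim_{u\to\infty}\frac{L(uv)}{L(u)}=1\qquad\text{for all }v>0 .
\end{equation}
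Given an \emph{asymmetry parameter} $a\in[0,1]$, the BTM is the Markov chain $X=(X_t)_{t\ge0}$ that jumps from $x$ to each nearest neighbour $y$ at rate
\[ \frac{1}{2d}\,\tau_x^{a-1}\tau_y^{a}. \]
The case $a=0$ is the symmetric model. We write $P^\tau_x$ and $E_x^\tau$ for the quenched law and expectation of the chain started at $x$, and $\mathbb{P}_x=\int P^\tau_x\,d\PP$ for the annealed law. For the symmetric model we need nothing beyond \eqref{eq:slow}. For the asymmetric model very shallow sites act as barriers, and we make the customary assumption on them throughout.

\begin{assumption}\label{ass}
If $a>0$ and $d=1$, then $\EE[\tau_0^{-a}]<\infty$. If $a>0$ and $d\ge2$, then $\tau_0$ is bounded away from zero.
\end{assumption}

For polynomial tails of index $\alpha\in(0,1)$ the scaling limit is known in all dimensions. It is the FIN diffusion when $d=1$ \cite{FIN,BC05}. When $d\ge2$ it is the fractional kinetics process, and the convergence is quenched; see \cite{BC07} for $a=0$ and \cite{BaC,Cerny,Mourrat,GS} for general $a$.

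For slowly varying tails, Croydon and Muirhead \cite{CM} treated the case $d=1$, $a=0$. They proved annealed convergence, in the $L_{1,\mathrm{loc}}$ topology, to what they named the extremal FIN process. Localisation in that case is studied in \cite{Muirhead,CM2}. G\"un \cite{Gun} gave potential-theoretic conditions under which the clock of a symmetric trap model on a sequence of finite graphs converges to an extremal process, and verified them for the random energy model. To our knowledge, no scaling limit for slowly varying traps on $\ZZ^d$ has been proved when $d\ge2$ or $a>0$. We cover these cases, and we also strengthen the mode of convergence in \cite{CM}.

\subsection{The scaling limit}

Let $Y$ be the random walk that jumps from $x$ to a neighbour $y$ at rate $\mu_{xy}:=(\tau_x\tau_y)^a/(2d)$. For $a=0$ this is the simple random walk. We realise $X$ as a time change of $Y$ by the \emph{clock process} $A$:
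\[ A_s:=\int_0^s\tau_{Y_r}\,dr,\qquad X_t=Y_{A^{-1}(t)} . \]
For $\PP$-a.e.\ $\tau$ the walk $Y$ does not explode and, under $P_0^\tau$,
\begin{equation}\label{eq:qip}
Y^n:=(n^{-1}Y_{n^2s})_{s\ge0}\Rightarrow W
\end{equation}
in the Skorohod $J_1$ topology. Here $W$ is a Brownian motion whose covariance is $\sigma^2$ times the identity, with $\sigma>0$ deterministic. See \cite{KK} for $d=1$, where the mean resistance $\EE[1/\mu_{01}]$ is finite, and Proposition~\ref{prop:BD} below for $d\ge2$.

The jump rates of $Y$ from $x$ depend only on the depths in the set
\[ N(x):=\{x\}\quad\text{if }a=0,\qquad N(x):=\{y\in\ZZ^d:|y-x|\le1\}\quad\text{if }a>0 . \]
Let $H_B$ be the hitting time of a set $B$ by $Y$, and for finite $B$ let $\mathrm{Cap}(B):=\sum_{y\in B}\sum_z\mu_{yz}P^\tau_z(H_B=\infty)$. Put
\[ \kappa:=\pi\sigma^2\quad\text{if }d=2,\qquad \kappa:=\EE[\mathrm{Cap}(N(0))]\quad\text{if }d\ge3 . \]
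We will see that $0<\kappa<\infty$.

Let $\mathcal P=\{(y_i,v_i)\}$ be a Poisson process on $\RR\times(0,\infty)$ with intensity $v^{-2}dy\,dv$, independent of $W$. With $\sup\emptyset:=0$, define
\[
m_s:=\begin{cases}\sup\{v_i:y_i\in W([0,s])\},&d=1,\\ \sup\{v_i:y_i\in[0,\kappa s]\},&d\ge2,\end{cases}
\qquad I_t:=\inf\{s:m_s>t\}.
\]
The limit of the clock process will be $m$, and the limit of the BTM will be
\[ Z_t:=W_{I_t}. \]
For $d=1$ this is the extremal FIN process of \cite{CM}. For $d\ge2$ it is the process that arises for continuous-time random walks with i.i.d.\ slowly varying waiting times \cite{MS}. In that case $I_t$ is exponential with mean $t/\kappa$, so $Z_t$ has the Laplace law with characteristic function $(1+\sigma^2t|\theta|^2/(2\kappa))^{-1}$. When $d\le2$, the law of $Z$ depends neither on $a$ nor on the law of $\tau_0$.

Almost surely $I_0=0$, and $I$ and $Z$ have the same jump times. Each fixed $t$ is almost surely not one of them. To record the part of the Brownian path that $Z$ skips at a jump, we set $I_{0-}:=0$ and
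\[ \mathcal Z_t:=\{W_s:I_{t-}\le s\le I_t\}. \]

\subsection{Main results}

Throughout the paper we put
\[ \sP:=\mathbb P_0\quad\text{if }d=1,\qquad \sP:=P_0^\tau\quad\text{if }d\ge2, \]
with expectation $\sE$. \emph{For $d\ge2$, every assertion under $\sP$ is made for $\PP$-almost every $\tau$.} As pointed out in \cite{CM}, there is no quenched limit in dimension one.

The scales are
\[ g_n:=\begin{cases}n,&d=1,\\ \log n,&d=2,\\ 1,&d\ge3,\end{cases}\qquad r_n:=\frac{n^2}{g_n}. \]
By time $n^2$ the walk $Y$ visits of order $r_n$ sites, and spends a time of order $g_n$ at a typical one. Fix a non-decreasing, right-continuous function $\varphi$ with $\varphi(0)=0$ and $L(\varphi(x))\sim x$ as $x\to\infty$. By \eqref{eq:slow}, the right-continuous inverse $L^{-1}$ used in \cite{CM} is one choice. Its linear interpolation between the integers is a continuous choice. Set
\[ u_n(t):=\varphi(r_nt),\qquad m^n_s:=\frac1{r_n}L\Big(\frac{A_{n^2s}}{g_n}\Big),\qquad X^n_t:=\frac1nX_{g_nu_n(t)} . \]

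\begin{theorem}[Limit of the clock process]\label{thm:clock}
Let $d\ge1$ and $a\in[0,1]$. Under $\sP$, as $n\to\infty$, $(m^n,Y^n)\Rightarrow(m,W)$ in the product of the Skorohod $M_1$ and $J_1$ topologies.
\end{theorem}

\begin{theorem}[Limit of the BTM]\label{thm:main}
Let $d\ge1$ and $a\in[0,1]$. Under $\sP$, as $n\to\infty$,
\[ (X^n_t)_{t\ge0}\Rightarrow(Z_t)_{t\ge0} \]
in $L_{1,\mathrm{loc}}$ and in finite-dimensional distributions, jointly with the convergence in Theorem~\ref{thm:clock}. Moreover, the processes can be coupled so that almost surely the following hold.
\begin{enumerate}[(a)]
\item If $t_n\to t\ge0$, then $\mathrm{dist}(X^n_{t_n},\mathcal Z_t)\to0$. In particular, the $X^n$ are uniformly bounded on compact sets, and $X^n\to Z$ uniformly on each compact set containing no jump time of $Z$.
\item If $\varphi$ is continuous and $T$ is not a jump time of $Z$, then $\{(t,X^n_t):t\le T\}$ converges in Hausdorff distance to $\{(t,z):t\le T,\ z\in\mathcal Z_t\}$.
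\end{enumerate}
\end{theorem}

\begin{remark}
The $L_{1,\mathrm{loc}}$ convergence for $d=1$ and $a=0$ is \cite[Theorem 1.2]{CM}. Part (a) says that macroscopic excursions occur only at the jump times of the limit, as predicted in \cite[Remark 1.3]{CM}. Part (b) identifies these excursions. It gives, for example, $\sup_{t\le T}|X^n_t|\Rightarrow\sup_{s\le I_T}|W_s|$. This limit exceeds $\sup_{t\le T}|Z_t|$ with positive probability, so for continuous $\varphi$ there is no convergence in $J_1$ or $M_1$. Both parts follow from the joint convergence of the walk and the inverse clock by a deterministic argument. Decorated limits of this kind go back to \cite[Chapter 15]{Whitt}; see \cite{AAS} for a recent framework adapted to time changes.
\end{remark}

The position of the walk can also be identified exactly. Let $z_n(t)$ be the first site visited by $X$ whose depth exceeds $u_n(t)$.

\begin{theorem}[Localisation and ageing]\label{thm:loc}
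Let $d\ge1$, $a\in[0,1]$ and $0<s<t$. Let $s_n$ and $t_n$ be deterministic times with $L(s_n/g_n)/r_n\to s$ and $L(t_n/g_n)/r_n\to t$. Then
\[ \sP\big(X_{t_n}=z_n(t)\big)\to1\qquad\text{and}\qquad \sP\big(X_{s_n}=X_{t_n}\big)\to\frac st . \]
\end{theorem}

For $d=1$ and $a=0$ the first statement is a form of the two-site localisation of \cite{Muirhead}. Our last result says exactly when the factor $g_n$ may be dropped in dimensions one and two.

\begin{theorem}[Simplified scaling]\label{thm:simple}
Let $h(u):=L(u)$ if $d=1$, and $h(u):=\log L(u)$ if $d=2$. If
\begin{equation}\label{eq:simple}
\lim_{u\to\infty}\frac{L(u/h(u))}{L(u)}=1,
\end{equation}
then Theorems \ref{thm:clock} and \ref{thm:main} also hold with $m^n_s=L(A_{n^2s})/r_n$ and $X^n_t=n^{-1}X_{u_n(t)}$. If \eqref{eq:simple} fails, then $n^{-1}X_{u_n(1)}$ does not converge in law to $Z_1$.
\end{theorem}

For $d=1$, condition \eqref{eq:simple} is \cite[Assumption 1.4]{CM}, which is therefore necessary as well as sufficient.

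\begin{remark}
The main difficulty is to show that, in a fixed landscape with $d\ge2$, deep traps are found at a constant rate. Like Mourrat \cite{Mourrat}, we list the sites in the order in which the walk discovers them, and we obtain independence of $W$ and $m$ from a common filtration. He passes from annealed to quenched laws by the variance method of \cite{BS}, using a mixing estimate that requires $d\ge5$.

We use instead a version of the ghost-sample symmetrisation of Vapnik and Chervonenkis \cite{VC}. We scatter \emph{ghost traps}, which have the same density as the deep traps but no effect on the walk. Until it discovers a trap of either kind, the walk cannot tell which is which, so Hoeffding's inequality shows that the two kinds are found at the same quenched rate. The rate for ghosts follows from a law of large numbers for the range. (For $a=0$ and $\alpha\in(0,1)$, the range is also central in \cite{FM}.)

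The lower bound on $\tau_0$ in Assumption~\ref{ass} is also imposed in \cite{BaC,Mourrat,GS}. We need it for the heat kernel estimates of \cite{BD}, and we have not removed it.
\end{remark}

Section~\ref{sec:prelim} contains Green function estimates and the law of large numbers for the range. Section~\ref{sec:deep} describes how the deep traps are found. In Section~\ref{sec:clock} we control the clock process and prove the four theorems. The appendix contains a deterministic lemma on time changes.

\section{Preliminary results}\label{sec:prelim}

Constants $c,C$ are deterministic, and $C(\tau)$ denotes an almost surely finite function of the landscape. We call non-negative variables $\Theta_n$ \emph{bounded above in probability} if $\lim_{M\to\infty}\limsup_n\sP(\Theta_n>M)=0$, and \emph{bounded below in probability} if this holds for $1/\Theta_n$.

Let $p_s(x,y):=P_x^\tau(Y_s=y)$, and let $(\vartheta_x\tau)_y:=\tau_{x+y}$. Since $p_s$ is symmetric, the process $(\vartheta_{Y_s}\tau)_{s\ge0}$ is stationary and ergodic under $\mathbb P_0$; see \cite{DFGW}. In this section $n\ge2$ is a real parameter. Define
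\[ G_n(x,y):=\int_0^\infty e^{-s/n^2}p_s(x,y)\,ds . \]
The strong Markov property gives
\begin{equation}\label{eq:hit}
E^\tau_x\big[e^{-H_y/n^2}\big]=G_n(x,y)/G_n(y,y).
\end{equation}
By the Dirichlet principle, every finitely supported $f$ with $f(x)=1$ satisfies
\begin{equation}\label{eq:dir}
\frac1{G_n(x,x)}\le\sum_{\{y,z\}}\mu_{yz}(f(y)-f(z))^2+n^{-2}\sum_yf(y)^2,
\end{equation}
where the first sum is over edges. For the rest of the section $d\ge2$.

\subsection{Heat kernel and Green function}

\begin{proposition}[Barlow and Deuschel \cite{BD}]\label{prop:BD}
For $\PP$-a.e.\ $\tau$, the walk $Y$ does not explode, \eqref{eq:qip} holds, and $p_s(0,0)\sim(2\pi\sigma^2s)^{-d/2}$ as $s\to\infty$. Moreover, there are random variables $U_x\ge1$ with $\PP(U_x>k)\le Ce^{-ck^{c}}$ such that:
\begin{enumerate}[(i)]
\item $p_s(x,y)\le Cs^{-d/2}$ for all $x,y$ and $s>0$;
\item $p_s(x,x)\ge cs^{-d/2}$ if $s\ge U_x^2$;
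\item if $|x|\ge U_0$, then $p_s(0,x)\le Cs^{-d/2}e^{-c|x|^2/s}$ for $s\ge|x|$, and $p_s(0,x)\le Ce^{-c|x|}$ for $s\le|x|$.
\end{enumerate}
\end{proposition}

These are Theorems 1.1, 1.2 and 5.14 of \cite{BD}. Theorem 6.1 there extends them to stationary, symmetric, ergodic conductances bounded away from zero, under one condition. The radius beyond which the metric with edge lengths $1\wedge\mu_{xy}^{-1/2}$ is comparable to the graph metric, in the sense of \cite[Definition 2.9]{BD}, must have a stretched exponential tail.

This condition holds for the BTM, as in \cite{BaC}. Indeed, for $M$ large, the probability that some self-avoiding path of $k$ steps from a given site has more than $k/4$ vertices of depth above $M$ is at most $(2d)^k2^{k+1}L(M)^{-k/4}\le2e^{-k}$. Off this event all such paths have length at least $ck$, and a union bound gives the required tail.

Define $b_n:=(r_n/\log^2n)^{1/d}$ and
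\[ \gamma_n(x):=1+\log_+\frac n{1+|x|}\quad\text{if }d=2,\qquad \gamma_n(x):=(1+|x|)^{2-d}\quad\text{if }d\ge3 . \]
We say that the site $x$ is \emph{discovered} at time $\zeta_x:=H_{N(x)}$.

\begin{lemma}[Green function bounds]\label{lem:green}
The variable $V:=\sup_{n\ge2}g_n/G_n(0,0)$ has moments of all orders. Furthermore, $\PP$-almost surely:
\begin{enumerate}[(i)]
\item $G_n(0,x)\le C(\tau)\gamma_n(x)$ for all $x$ and $n$;
\item if $d=2$, then $g_n/G_n(0,0)\to\pi\sigma^2$, and $\min_{|x|\le2n^2}G_n(x,x)\ge c\log n$ for large $n$;
\item for each $S>0$ and all large $n$,
\[ \max_{b_n\le|x|\le n^2}P_0^\tau(\zeta_x\le Sn^2)\le(\log n)^{-1/2}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
By reversibility $p_s(x,x)$ is non-increasing in $s$, so $p_s(x,x)\ge cU_x^{-d}(s\vee1)^{-d/2}$ for all $s$. Integrating gives $G_n(x,x)\ge cU_x^{-d}g_n$, and hence $V\le CU_0^d$.

For $|x|\ge U_0$, part (i) follows by integrating Proposition~\ref{prop:BD}(iii). For the finitely many other $x$, use the bound $G_n(0,x)\le Cg_n$ given by Proposition~\ref{prop:BD}(i).

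The first claim of (ii) follows by integrating the asymptotics of $p_s(0,0)$. By the Borel--Cantelli lemma, $\max_{|x|\le2n^2}U_x\le n^{1/d^2}$ for large $n$. For such $x$ and $n$ we obtain $G_n(x,x)\ge c\int_n^{n^2}ds/s$ if $d=2$, which completes (ii), and $G_n(x,x)\ge cn^{-1/d}$ if $d\ge3$.

By \eqref{eq:hit}, the probability in (iii) is at most $e^S\sum_{y\in N(x)}G_n(0,y)/G_n(y,y)$. Uniformly over the stated range, this is $O(\log\log n/\log n)$ if $d=2$, and $O(n^{1/d}/b_n)=O(n^{-1/d}\log n)$ if $d\ge3$.
\end{proof}

\subsection{The number of discovered sites}

For a function $f$ of the landscape, set
\[ Q_nf(\tau):=n^{-2}\sum_yG_n(0,y)f(\vartheta_y\tau)=E_0^\tau\int_0^\infty e^{-s}f(\vartheta_{Y_{n^2s}}\tau)\,ds . \]

\begin{lemma}[Ergodic averages]\label{lem:erg}
If $f\in L^p(\PP)$ with $1<p<\infty$, then $\sup_nQ_n|f|\in L^p(\PP)$. If $f_n\to f$ almost surely and $\sup_n|f_n|\in L^2(\PP)$, then $Q_nf_n\to\EE f$ almost surely.
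\end{lemma}

\begin{proof}
The last integral above is the average, against $se^{-s}ds$, of the time averages of $f(\vartheta_{Y_\cdot}\tau)$ over $[0,n^2s]$. By the maximal and pointwise ergodic theorems, it is dominated in $L^p(\mathbb P_0)$ and converges to $\EE f$. Conditioning on $\tau$ gives the first claim, and also $Q_nf\to\EE f$. Finally, $\limsup_nQ_n|f_n-f|\le\EE\sup_{k\ge k_0}|f_k-f|$ for every $k_0$, and the right-hand side vanishes as $k_0\to\infty$.
\end{proof}

Call $x$ \emph{$M$-bad} if $\tau_y>M$ for some $y$ with $0<|y-x|\le2$. Let $R_s$ be the number of sites discovered by time $s$, and let $R^M_s$ be the number of these that are $M$-bad. For $a=0$ the following law of large numbers goes back to \cite{DE}, and for $a>0$, $d\ge5$ it is in \cite{Mourrat}.

\begin{proposition}[Law of large numbers]\label{prop:range}
We have $0<\kappa<\infty$. For each $S>0$,
\[ \sup_{s\le S}|R_{n^2s}/r_n-\kappa s|\to0\quad\text{in $\sP$-probability}. \]
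Moreover, $\sE R_{Sn^2}=O(r_n)$ and $\lim_{M\to\infty}\limsup_n\sE R^M_{Sn^2}/r_n=0$.
\end{proposition}

\begin{proof}
If $Y_{\zeta_x}=y$, then $\zeta_x=H_y$ and $x\in N(y)$. So \eqref{eq:hit} shows that, for $f\ge0$,
\begin{equation}\label{eq:key}
\frac1{r_n}\sum_x\sE\big[e^{-\zeta_x/n^2}f(\vartheta_{Y_{\zeta_x}}\tau)\big]
\le\frac{2d+1}{r_n}\sum_y\frac{G_n(0,y)}{G_n(y,y)}f(\vartheta_y\tau)\le CQ_n(Vf).
\end{equation}
The last two claims follow from Lemma~\ref{lem:erg}, on taking $f=1$ and $f=\one\{\max_{|y|\le3}\tau_y>M\}$ respectively.

Put $\hat R_n:=r_n^{-1}\sum_xe^{-\zeta_x/n^2}$ and $\kappa_n(\tau):=E_0^\tau\hat R_n$. By \eqref{eq:key} and Lemma~\ref{lem:erg}, $\sup_n\kappa_n$ has moments of all orders. We first show that $\kappa_n\to\kappa$ almost surely.

Suppose $d=2$. By Lemmas \ref{lem:green} and \ref{lem:erg},
\[ \frac1{r_n}\sum_x\sE e^{-H_x/n^2}=Q_n\Big(\frac{g_n}{G_n(0,0)}\Big)\to\pi\sigma^2 . \]
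By the Markov property at $\zeta_x$ and \eqref{eq:key}, the left-hand side differs from $\kappa_n$ by at most $CQ_n(Vf_n)$, where $f_n:=\max_{x\in N(0)}(1-E_0^\tau e^{-H_x/n^2})$. The walk is recurrent because $G_n(0,0)\to\infty$. Hence $f_n\to0$, and $Q_n(Vf_n)\to0$.

Suppose $d\ge3$. For a finite set $B$ and $y\in B$, let
\[ e_n(y,B):=n^{-2}+\sum_z\mu_{yz}\big(1-E_z^\tau e^{-H_B/n^2}\big). \]
The last-exit decomposition reads $E_x^\tau e^{-H_B/n^2}=\sum_{y\in B}G_n(x,y)e_n(y,B)$. Therefore $\kappa_n=Q_nf_n$, with $f_n:=\sum_{x\in N(0)}e_n(0,N(x))$. The same identity gives $e_n(y,B)\le1/G_n(y,y)$, so $f_n\le CV$. The $f_n$ converge almost surely, and by translation invariance their limit has mean $\EE[\mathrm{Cap}(N(0))]=\kappa$. Thus $\kappa<\infty$ and $\kappa_n\to\kappa$. The walk is transient by Proposition~\ref{prop:BD}(i), so $\kappa>0$.

We turn to the second moment, for all $d\ge2$. Ordering each pair of sites by discovery time, and applying the Markov property at the earlier time, we get
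\begin{align*}
\sE\hat R_n^2&\le\frac2{r_n}\sum_x\sE\big[e^{-2\zeta_x/n^2}\kappa_n(\vartheta_{Y_{\zeta_x}}\tau)\big]\\
&\le2\kappa\,\frac{r_{n/\sqrt2}}{r_n}\,\kappa_{n/\sqrt2}+CQ_n\big(V|\kappa_n-\kappa|\big)\to\kappa^2 .
\end{align*}
So $\hat R_n\to\kappa$ in $L^2(\sP)$. Replacing $n$ by $n/\sqrt\beta$, we see that for each $\beta>0$ the Laplace transform at $\beta$ of the measure $r_n^{-1}dR_{n^2s}$ converges in probability to $\kappa/\beta$. The continuity theorem, applied along almost surely convergent subsequences, gives $R_{n^2s}/r_n\to\kappa s$ in probability. The convergence is locally uniform by monotonicity.
\end{proof}

\section{Finding the deep traps}\label{sec:deep}

Let $D_n(v):=\{x:\tau_x>u_n(v)\}$, so that $\PP(0\in D_n(v))\sim1/(r_nv)$. The first site of $D_n(v)$ visited by $Y$ is $z_n(v)$. Set
\[ T_n(v):=n^{-2}H_{D_n(v)},\qquad T_n'(v):=n^{-2}H_{D_n(v)\setminus\{z_n(v)\}} . \]
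The aim of this section is the following result.

\begin{proposition}[The first deep trap]\label{prop:deep}
Let $d\ge1$. Under $\sP$, as $n\to\infty$:
\begin{enumerate}[(i)]
\item $(Y^n,T_n(v_1),\dots,T_n(v_k))\Rightarrow(W,I_{v_1},\dots,I_{v_k})$ for all $v_1,\dots,v_k>0$;
\item $\sP(z_n(v)=z_n(w))\to v/w$ for all $0<v<w$;
\item $T_n'(v)-T_n(v)$ is bounded below in probability, for all $v>0$;
\item $G_{\varepsilon n}(z_n(v),z_n(v))/g_n$ is bounded below in probability, for all $v,\varepsilon>0$.
\end{enumerate}
\end{proposition}

In the next two subsections $d\ge2$, and $n$ tends to infinity \emph{along the powers of two}.

\subsection{Ghost traps}

List the sites as $x_1,x_2,\dots$ in order of discovery, breaking ties lexicographically. At most $2d+1$ sites are discovered at once. Attach to each site a uniform colour $\chi_x\in\{1,2\}$ and a uniform label $\eta_x\in[0,1]$, independently of each other and of everything else. Write $\omega_x:=(\tau_x,\chi_x,\eta_x)$. We continue to use $\PP$ for the law of $\omega$.

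\begin{lemma}[Concentration]\label{lem:conc}
Let $\Gamma_n$ be measurable sets and $\mathcal D_n:=\{x:\omega_x\in\Gamma_n\}$, and suppose that $0<\PP(0\in\mathcal D_n)=O(1/r_n)$. Let $\epsilon_n$ be measurable functions with $|\epsilon_n|\le1$ and $\EE[\epsilon_n(\omega_0)\mid0\in\mathcal D_n]=0$. Let $x^*_n$ be the first site of $\mathcal D_n$ in the list, and $\rho_n$ its discovery time. Suppose that $\Phi_n$ is a measurable function of
\[ \mathcal D_n,\qquad(\omega_x)_{x\notin\mathcal D_n},\qquad(Y_s)_{s\le\rho_n}, \]
and that $|\Phi_n|\le\one\{\rho_n\le Sn^2\}$ for a fixed $S$. Then, $\PP$-almost surely,
\[ E_0^\tau\big[\Phi_n\,\epsilon_n(\omega_{x_n^*})\big]\to0 . \]
\end{lemma}

\begin{proof}
The expectation equals $\sum_{x\in\mathcal D_n}c_x\epsilon_n(\omega_x)$, where $c_x:=E_0^\tau[\Phi_n;x_n^*=x]$ and $\sum_x|c_x|\le1$. By \eqref{eq:qip}, the terms with $|x|>n^2$ contribute $o(1)$ almost surely. Let $\Sigma_n$ be the sum of the remaining terms, and let $c^*_n$ be the largest $|c_x|$ among them.

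Let $\mathcal G_n$ be the $\sigma$-field generated by $\mathcal D_n$ and $(\omega_x)_{x\notin\mathcal D_n}$. Before time $\rho_n$ the walk occupies only sites $y$ with $N(y)\cap\mathcal D_n=\emptyset$. The jump rates from these sites are $\mathcal G_n$-measurable. Hence so are the quenched law of $(Y_s)_{s\le\rho_n}$ and all the coefficients $c_x$. Given $\mathcal G_n$, the variables $\epsilon_n(\omega_x)$, $x\in\mathcal D_n$, are independent and centred. The squares of the coefficients in $\Sigma_n$ sum to at most $c_n^*$, so Hoeffding's inequality gives
\[ \PP\big(|\Sigma_n|>\delta,\ c_n^*\le(\log n)^{-1/2}\big)\le2\exp\big(-\tfrac12\delta^2(\log n)^{1/2}\big). \]
This is summable over the powers of two. So is the probability that $\mathcal D_n$ meets $\{|x|<b_n\}$, which is $O((\log n)^{-2})$. By Lemma~\ref{lem:green}(iii), it follows that almost surely $c_n^*\le(\log n)^{-1/2}$ for large $n$. The Borel--Cantelli lemma now gives $\Sigma_n\to0$.
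\end{proof}

A \emph{class} is a pair $\cl=(v,J)$, where $v>0$ is rational and $J\subseteq\{1,2\}$ is non-empty. The colours will be needed only for Proposition~\ref{prop:deep}(iii), and we abbreviate the class $(v,\{1,2\})$ to $v$. For a class $\cl$, define
\[ D_n^\cl:=\{x\in D_n(v):\chi_x\in J\},\qquad K:=\min\{i:x_i\in D_n^\cl\},\qquad \xi_n^\cl:=n^{-2}\zeta_{x_K}, \]
and let $q_n:=\PP(0\in D_n^\cl)/\PP(0\notin D_n^\cl)$. By Proposition~\ref{prop:range},
\begin{equation}\label{eq:rate}
q_nR_{n^2s}\to\lambda_\cl s,\qquad\text{where }\lambda_\cl:=\frac{\kappa|J|}{2v},
\end{equation}
locally uniformly in $s$, in $\sP$-probability.

Call $x$ a \emph{ghost} if $x\notin D_n^\cl$ and $\eta_x\le q_n$. A site is then as likely to be a ghost as to lie in $D_n^\cl$. We apply Lemma~\ref{lem:conc} with $\mathcal D_n$ the union of $D_n^\cl$ and the ghosts, taking $\epsilon_n=1$ on the former and $\epsilon_n=-1$ on the latter. We then integrate over $\eta$, using bounded convergence. Write $\hat\sP$ and $\hat\sE$ for probability and expectation over both $Y$ and $\eta$. For $\Phi_n$ as in the lemma, and for almost every $(\tau,\chi)$, the outcome is
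\begin{equation}\label{eq:ghost}
\hat\sE[\Phi_n;x_n^*\in D_n^\cl]-\hat\sE[\Phi_n;x_n^*\text{ is a ghost}]\to0 .
\end{equation}
Since $Y$ is independent of $\eta$, we also have
\begin{equation}\label{eq:geom}
\hat\sP(x_n^*=x_i\mid Y)=\begin{cases}q_n(1-q_n)^{i-1},&i<K,\\(1-q_n)^{K-1},&i=K.\end{cases}
\end{equation}

\subsection{Discovery times}

\begin{lemma}[Limit of the discovery times]\label{lem:disc}
For almost every $(\tau,\chi)$ the following hold under $\sP$. For all rational $v_1,\dots,v_k>0$,
\[ (Y^n,\xi_n^{v_1},\dots,\xi_n^{v_k})\Rightarrow(W,I_{v_1},\dots,I_{v_k}). \]
For all rational $v>0$, the gap $|\xi_n^{(v,\{1\})}-\xi_n^{(v,\{2\})}|$ is bounded below in probability.
\end{lemma}

\begin{proof}
\emph{Step 1: two asymptotic identities.} Fix $s>0$ and consider
\[ F_n=f\big(Y^n_{s_1},\dots,Y^n_{s_l},\ \xi_n^{\cl_1}\wedge s,\dots,\xi_n^{\cl_l}\wedge s\big), \]
where $s_j\le s$ and $f$ is continuous with $|f|\le1$. Let $\psi$ be continuous, with $|\psi|\le1$ and compact support in $(s,\infty)$. If $f\equiv1$ we allow any compact support in $[0,\infty)$. Put $\psi(\infty):=0$.

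Fix a class $\cl$ and write $\lambda=\lambda_\cl$. On the event $\rho_n>sn^2$, all sites discovered by time $sn^2$ lie outside $\mathcal D_n$. So $\Phi_n:=F_n\psi(\rho_n/n^2)$ satisfies the hypothesis of Lemma~\ref{lem:conc}. By \eqref{eq:ghost} and \eqref{eq:geom},
\[ \sE\Big[F_n\Big(\psi(\xi_n^\cl)(1-q_n)^{K-1}-\sum_{i<K}q_n(1-q_n)^{i-1}\psi(\zeta_{x_i}/n^2)\Big)\Big]\to0 . \]
Since $|i-R_{\zeta_{x_i}}|\le2d$, we deduce from \eqref{eq:rate} that
\begin{equation}\label{eq:id1}
\sE\Big[F_n\Big(\psi(\xi_n^\cl)e^{-\lambda\xi_n^\cl}-\int_0^{\xi_n^\cl}\lambda e^{-\lambda r}\psi(r)\,dr\Big)\Big]\to0 .
\end{equation}

Next we claim that, for $t>s$ and $\theta\in\RR^d$,
\begin{equation}\label{eq:id2}
\sE\Big[F_n\Big(e^{i\theta\cdot(Y^n_t-Y^n_s)}-e^{-\sigma^2|\theta|^2(t-s)/2}\Big)\Big]\to0 .
\end{equation}
Let $\delta_k(\tau):=\sup_{n\ge k}|E_0^\tau e^{i\theta\cdot Y^n_{t-s}}-e^{-\sigma^2|\theta|^2(t-s)/2}|$, so that $\EE\delta_k\to0$ by \eqref{eq:qip}. By the Markov property and Proposition~\ref{prop:BD}(i), for $n\ge k$ and $\Lambda>0$ the modulus of the expectation in \eqref{eq:id2} is at most
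\[ C(n^2s)^{-d/2}\sum_{|x|\le\Lambda n}\delta_k(\vartheta_x\tau)+2\sP(|Y_s^n|>\Lambda). \]
Let $n\to\infty$, using the spatial ergodic theorem, then $k\to\infty$, and then $\Lambda\to\infty$. This proves \eqref{eq:id2}.

We now fix $(\tau,\chi)$ such that \eqref{eq:id1} and \eqref{eq:id2} hold for all classes, all rational times and $\theta$, and countable measure-determining families of $f$ and $\psi$.

\emph{Step 2: martingales.} Regard the $\xi_n^\cl$ as elements of the compact space $[0,\infty]$. Let $(W,(\xi^\cl)_\cl)$ be any subsequential limit in law of $(Y^n,(\xi_n^\cl)_\cl)$, with law $P$ and expectation $E$. Let $(\mathcal F_s)$ be the usual augmentation of the filtration generated by $W_s$ and the variables $\xi^\cl\wedge s$. By \eqref{eq:id2}, $W$ is an $(\mathcal F_s)$-Brownian motion.

Pass to the limit in \eqref{eq:id1}, extend the identity to bounded measurable test functions, and absorb $e^{-\lambda r}$ into $\psi$. This gives
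\[ E[F\psi(\xi^\cl)]=\lambda_\cl E\Big[F\int_0^{\xi^\cl}\psi(r)\,dr\Big]. \]
With $F=1$, we see that the law of $\xi^\cl$ on $[0,\infty)$ has density $\lambda_\cl P(\xi^\cl>r)$. So $\xi^\cl$ is exponential with rate $\lambda_\cl$. With general $F$ and $\psi=\one_{(s,t]}$, and using right-continuity, we see that
\[ \mathcal M^\cl_t:=\one\{\xi^\cl\le t\}-\lambda_\cl(t\wedge\xi^\cl) \]
is an $(\mathcal F_t)$-martingale. Hence so is $e^{\lambda_\cl t}\one\{\xi^\cl>t\}=1-\int_0^te^{\lambda_\cl r}d\mathcal M^\cl_r$.

\emph{Step 3: the joint law.} For a compactly supported step function $\theta:[0,\infty)\to\RR^d$, the process
\[ \mathcal E_t:=\exp\Big(i\int_0^t\theta_r\cdot dW_r+\frac{\sigma^2}2\int_0^t|\theta_r|^2dr\Big) \]
is a bounded continuous martingale. Its covariation with any finite variation process vanishes, so $\mathcal E_te^{\kappa t/v}\one\{\xi^v>t\}$ is a martingale. Let $v_1<\dots<v_k$ and $0=t_0\le t_1\le\dots\le t_k$, and note that $\xi^{v_1}\le\dots\le\xi^{v_k}$. Conditioning successively at the times $t_k,t_{k-1},\dots,t_0$, we obtain
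\[ E\Big[\mathcal E_\infty\prod_{j=1}^k\one\{\xi^{v_j}>t_j\}\Big]=\prod_{j=1}^ke^{-\kappa(t_j-t_{j-1})/v_j}. \]
The right-hand side is the probability that $I_{v_j}>t_j$ for all $j$. So $(\xi^{v_j})_j$ has the law of $(I_{v_j})_j$ and is independent of $W$. This proves the first claim.

\emph{Step 4: no ties.} The stopping time $\xi^v=\xi^{(v,\{1\})}\wedge\xi^{(v,\{2\})}$ has mean $v/\kappa$. Stopping $\mathcal M^{(v,\{j\})}$ at this time gives $P(\xi^{(v,\{j\})}=\xi^v)=1/2$ for $j=1,2$. Thus $\xi^{(v,\{1\})}\ne\xi^{(v,\{2\})}$ almost surely in every subsequential limit, which proves the second claim.
\end{proof}

\begin{lemma}[The first deep trap is isolated]\label{lem:bad}
For each rational $v>0$, with $K$ the index for the class $v$,
\[ \lim_{M\to\infty}\limsup_n\sP(x_K\text{ is $M$-bad})=0 . \]
\end{lemma}

\begin{proof}
Fix integers $S$ and $M$. Let $\Phi_n$ be the indicator of the event that $\rho_n\le Sn^2$ and that some $y$ with $0<|y-x_n^*|\le2$ satisfies $y\in\mathcal D_n$ or $\tau_y>M$. This is of the form required in Lemma~\ref{lem:conc}. By \eqref{eq:geom}, the first term in \eqref{eq:ghost} is at least
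\[ \sE\big[(1-q_n)^{R_{Sn^2}};\ \xi_n^v\le S,\ x_K\text{ is $M$-bad}\big]. \]
Once $u_n(v)>M$, a ghost contributes to the second term only if it is $M$-bad or has another ghost within distance $2$. So that term is at most $q_n\sE R^M_{Sn^2}+Cq_n^2\sE R_{Sn^2}$. Using \eqref{eq:rate}, we conclude that
\[ \limsup_n\sP(\xi_n^v\le S,\ x_K\text{ is $M$-bad})\le\frac{e^{\kappa S/v}}v\limsup_n\frac{\sE R^M_{Sn^2}}{r_n}. \]
Now let $M\to\infty$, using Proposition~\ref{prop:range}, and then $S\to\infty$, using Lemma~\ref{lem:disc}.
\end{proof}

\subsection{From discovery to hitting}

\begin{proof}[Proof of Proposition~\ref{prop:deep} for $d\ge2$]
We first take $n$ to be a power of two and the levels to be rational. With $K$ the index for the class $v$, we claim that
\begin{equation}\label{eq:same}
\sP(z_n(v)=x_K)\to1\qquad\text{and}\qquad T_n(v)-\xi_n^v\to0\ \text{ in probability}.
\end{equation}
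This is trivial if $a=0$. Let $a>0$, and let $n$ be so large that $0\notin D_n(v)$. At time $\zeta_{x_K}$ the walk has not yet visited $D_n(v)$, and it is at a neighbour of $x_K$. It leaves this neighbour at rate at least $cu_n(v)^a$. If $x_K$ is not $M$-bad, the jump is to $x_K$ with probability at least $1-2d(M/u_n(v))^a$. So \eqref{eq:same} follows from Lemma~\ref{lem:bad}. It follows also that
\begin{equation}\label{eq:bad}
\lim_{M\to\infty}\limsup_n\sP(z_n(v)\text{ is $M$-bad})=0 .
\end{equation}

Part (i) is now immediate from Lemma~\ref{lem:disc}. For (ii), apply Lemma~\ref{lem:conc} with $\mathcal D_n=D_n(v)$, $\Phi_n=\one\{\rho_n\le Sn^2\}$ and
\[ \epsilon_n(\omega_x)=\one\{\tau_x>u_n(w)\}-L(u_n(v))/L(u_n(w)). \]
Letting $S\to\infty$ gives $\sP(x_K\in D_n(w))\to v/w$. This proves (ii), because $z_n(v)=z_n(w)$ exactly when $z_n(v)\in D_n(w)$.

For (iii), let $n^2\Delta_n$ be the gap between the discovery times of the first two sites of $D_n(v)$ in the list. Given $\tau$ and $Y$, these sites have different colours with probability $1/2$. Therefore $\sP(\Delta_n\le\delta)$ is at most twice the average over $\chi$ of $\sP(|\xi_n^{(v,\{1\})}-\xi_n^{(v,\{2\})}|\le\delta)$. By Lemma~\ref{lem:disc}, Fatou's lemma and bounded convergence, $\Delta_n$ is bounded below in probability. If $z_n(v)=x_K$ then $T_n'(v)\ge\xi_n^v+\Delta_n$, so (iii) follows from \eqref{eq:same}.

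We next pass to general $n$ and real levels. Let $n'$ be the power of two with $n'\le n<2n'$. By passing to subsequences we may assume that $n/n'\to\beta\in[1,2]$, so that $r_n/r_{n'}\to\beta^2$. Given $v>0$, choose rationals $0<v_-<\beta^2v<v_+$. For large $n$,
\[ D_{n'}(v_+)\subseteq D_n(v)\subseteq D_{n'}(v_-). \]
The event $z_{n'}(v_-)=z_{n'}(v_+)$ has probability tending to $v_-/v_+$, and on this event
\[ z_n(v)=z_{n'}(v_-),\qquad n^2T_n(v)=n'^2T_{n'}(v_-),\qquad n^2T'_n(v)\ge n'^2T'_{n'}(v_-). \]
Letting $v_\pm\to\beta^2v$ extends (ii), (iii) and \eqref{eq:bad}. It also gives (i), with the limit built from $(\beta^{-1}W_{\beta^2s})_s$ and $(\beta^{-2}I_{\beta^2v})_v$. This pair has the law of $(W,I)$.

Finally we prove (iv). For $d=2$ it follows from Lemma~\ref{lem:green}(ii), since $z_n(v)/n$ is tight by (i). For $d\ge3$, taking $f=\one_{N(z)}$ in \eqref{eq:dir} gives $1/G_{\varepsilon n}(z,z)\le C(1+M^{2a})$ whenever $z$ is not $M$-bad. So (iv) follows from \eqref{eq:bad}.
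\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deep} for $d=1$]
By Poisson approximation, the point processes $n^{-1}D_n(v)$ converge in law to $\mathcal P_v:=\{y_i:v_i>v\}$, jointly for finitely many $v$. The limit in \eqref{eq:qip} is the same for almost every $\tau$. So, under $\mathbb P_0$, these point processes and $Y^n$ converge jointly, and their limits are independent.

Brownian motion crosses a given level immediately after hitting it. Hence $T_n(v)$ and $T_n'(v)$ converge, jointly with the above, to the times at which $W$ hits a first and a second point of $\mathcal P_v$. The first time is $I_v$ and the second is strictly larger, which gives (i) and (iii). Given $W$ and $\mathcal P_v$, the first point hit belongs to $\mathcal P_w$ with probability $v/w$, which gives (ii).

For (iv), use \eqref{eq:dir} with the function that equals $1$ at $z$, vanishes outside $(z-n,z+n)$, and is harmonic at the other points of this interval. By the ergodic theorem, almost surely the resistances between $z$ and $z\pm n$ are asymptotic to $n\EE[1/\mu_{01}]$, uniformly in $|z|\le\Lambda n$ for each fixed $\Lambda$. Thus $1/G_{\varepsilon n}(z,z)\le C(1+\varepsilon^{-2})/n$ for these $z$ and large $n$. Since $z_n(v)/n$ is tight, (iv) follows.
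\end{proof}

\section{Scaling limits for the clock process and the BTM}\label{sec:clock}

In this section $d\ge1$. We show that the shallow traps hold the walk for a negligible time, while the first deep trap holds it beyond the time of observation.

\subsection{Squeezing the clock process}

\begin{lemma}[Shallow traps]\label{lem:shallow}
For all $v,S>0$, the variable
\[ \frac1{g_nu_n(v)}\int_0^{Sn^2}\big(\tau_{Y_s}\wedge u_n(v)\big)\,ds \]
is bounded above in probability.
\end{lemma}

\begin{proof}
Put $\phi_x:=1\wedge(\tau_x/u_n(v))$. By Karamata's theorem \cite{BGT}, $\EE[\tau_0\wedge u]=\int_0^udr/L(r)\sim u/L(u)$. Hence $\EE\phi_0=O(1/r_n)$. By stationarity, the variable in the statement has annealed mean $Sr_n\EE\phi_0=O(1)$. This settles the case $d=1$.

Let $d\ge2$, and put $w_x:=\gamma_n(x)/g_n$. By \eqref{eq:qip} we may restrict to paths that stay in a ball of radius $\Lambda n$. By Lemma~\ref{lem:green}(i) and Markov's inequality, it then suffices to show that almost surely, for all $\Lambda$ and $v$,
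\begin{equation}\label{eq:weighted}
\limsup_n\sum_{|x|\le\Lambda n}w_x\phi_x<\infty .
\end{equation}
The $\phi_x$ are non-increasing in $n$ and $v$, and the $w_x$ change by a bounded factor between consecutive powers of two. So we may take $\Lambda$ and $v$ rational and $n$ a power of two.

We have
\[ \sum_{|x|\le\Lambda n}w_x^j=O\big(r_n(\log n)^{1-j}\big),\qquad j=1,2,4 . \]
Indeed, $\sum_{|x|\le\Lambda n}\gamma_n(x)^j$ is $O(n^2)$ in all cases, and it is $O(n)$ when $d\ge3$ and $j\ge2$. So the sum in \eqref{eq:weighted} has bounded mean. As the $\phi_x$ are independent and lie in $[0,1]$, its fourth central moment is at most
\[ \EE\phi_0\sum w_x^4+3\Big(\EE\phi_0\sum w_x^2\Big)^2=O\big((\log n)^{-2}\big). \]
This is summable over the powers of two, and \eqref{eq:weighted} follows from the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}[Local time at the first deep trap]\label{lem:local}
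For $v,\delta>0$, let $\ell_n$ be the time spent by $Y$ at $z_n(v)$ during $[n^2T_n(v),n^2(T_n(v)+\delta)]$. Then $\ell_n/g_n$ is bounded below in probability.
\end{lemma}

\begin{proof}
Under $P_z^\tau$, the time spent at $z$ before an independent exponential time of mean $(\varepsilon n)^2$ is exponential with mean $G_{\varepsilon n}(z,z)$. So the strong Markov property gives, for $b>0$,
\[ \sP(\ell_n\le bg_n)\le e^{-\delta/\varepsilon^2}+\sE\Big[1\wedge\frac{bg_n}{G_{\varepsilon n}(z_n(v),z_n(v))}\Big]. \]
Let $n\to\infty$, then $b\to0$, using Proposition~\ref{prop:deep}(iv), and finally $\varepsilon\to0$.
\end{proof}

\begin{proposition}[Inverse clock and localisation]\label{prop:squeeze}
Let $t_n$ be deterministic times with $L(t_n/g_n)/r_n\to t\in(0,\infty)$. Then
\[ n^{-2}A^{-1}(t_n)-T_n(t)\to0\ \text{ in $\sP$-probability},\qquad\sP(X_{t_n}=z_n(t))\to1 . \]
\end{proposition}

\begin{proof}
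Fix $0<v<t<w$ and $\delta>0$. By \eqref{eq:slow} and the monotonicity of $L$,
\begin{equation}\label{eq:sep}
\frac{g_nu_n(v)}{t_n}\to0\qquad\text{and}\qquad\frac{g_nu_n(w)}{t_n}\to\infty .
\end{equation}
Write $z=z_n(v)$ and $T=T_n(v)$, and let $\beta_n:=A_{n^2T}$ be the time at which $X$ first reaches $z$. Let $\Omega_n:=\{z\in D_n(w)\}$. On $\Omega_n$ we have $z=z_n(t)$ and $T=T_n(t)$. By Proposition~\ref{prop:deep}(ii), $\sP(\Omega_n)\to v/w$, which can be made arbitrarily close to $1$.

Let $\Xi_n$ be the contribution to $A_{n^2(T+\delta)}$ of the sites outside $D_n(v)$. Since $T$ is tight, Lemma~\ref{lem:shallow} and \eqref{eq:sep} give $\Xi_n/t_n\to0$ in probability. Note that $\beta_n\le\Xi_n$. By Lemma~\ref{lem:local} and \eqref{eq:sep}, we therefore have, on $\Omega_n$ and outside an event of vanishing probability,
\begin{equation}\label{eq:squeeze}
\beta_n\le t_n\qquad\text{and}\qquad A_{n^2(T+\delta)}\ge\beta_n+u_n(w)\ell_n\ge\beta_n+2t_n .
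\end{equation}
These inequalities imply $T\le n^{-2}A^{-1}(t_n)\le T+\delta$, which proves the first claim.

If \eqref{eq:squeeze} holds and $T_n'(v)>T+\delta$, then $X$ spends time at most $\Xi_n$ away from $z$ during $[\beta_n,\beta_n+2t_n]$. As $\delta$ is arbitrary, Proposition~\ref{prop:deep}(iii) gives
\begin{equation}\label{eq:avg}
\sE\Big[\one_{\Omega_n}\frac1{t_n}\int_{t_n}^{2t_n}\one\{X_{\beta_n+s}\ne z\}\,ds\Big]\to0 .
\end{equation}
The chain $X$ is reversible, so $P_z^\tau(X_s\ne z)$ is non-decreasing in $s$, by the spectral theorem. By the strong Markov property at $\beta_n$,
\[ \sP(\Omega_n,\ \beta_n\le t_n,\ X_{t_n}\ne z)\le\sE\big[\one_{\Omega_n}P_z^\tau(X_{t_n}\ne z)\big], \]
and the right-hand side is at most the expectation in \eqref{eq:avg}. Hence $\liminf_n\sP(X_{t_n}=z_n(t))\ge v/w$, which proves the second claim.
\end{proof}

\subsection{Proofs of the main results}

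\begin{proof}[Proof of Theorems \ref{thm:clock} and \ref{thm:main}]
Set $I^n_t:=n^{-2}A^{-1}(g_nu_n(t))$, so that $X^n_t=Y^n_{I^n_t}$ and $I_0^n=0$. By Propositions \ref{prop:deep}(i) and \ref{prop:squeeze}, $(Y^n,(I^n_t)_{t\in\mathbb Q_+})$ converges in law to $(W,(I_t)_{t\in\mathbb Q_+})$. By the extended Skorohod coupling \cite[Corollary 6.12]{Kall}, we may realise all the processes on one space so that, almost surely, $Y^n\to W$ locally uniformly and $I^n_t\to I_t$ for all rational $t$.

If $\varphi$ is continuous then so is $I^n$. Lemma~\ref{lem:comp} now gives (a), (b) and convergence in $L_{1,\mathrm{loc}}$. The finite-dimensional distributions converge by (a), since $Z$ has no fixed jump times.

It remains to treat $m^n$ in the same coupling. Let $s\ge0$ be a continuity point of $m$, and let $t>0$ be rational. If $t>m_s$, then $I_t>s$. For large $n$ we then have $A_{n^2s}\le g_nu_n(t)$, and so $m_s^n\le L(u_n(t))/r_n\to t$. If $t<m_s$, then $I_t<s$, and in the same way $\liminf_nm^n_s\ge t$. Thus $m^n_s\to m_s$. For monotone functions, convergence on a dense set containing $0$ implies $M_1$ convergence \cite[Corollary 12.5.1]{Whitt}.
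\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The first claim is part of Proposition~\ref{prop:squeeze}. It implies that $\sP(X_{s_n}=X_{t_n})-\sP(z_n(s)=z_n(t))\to0$, and the second claim follows from Proposition~\ref{prop:deep}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
If $u\to\infty$ with $L(u)$ comparable to $r_n$, then $h(u)$ is comparable to $g_n$, and so $L(u/g_n)\sim L(u/h(u))$. Under \eqref{eq:simple}, Proposition~\ref{prop:squeeze} therefore applies to $t_n=u_n(t)$. The proof of Theorems \ref{thm:clock} and \ref{thm:main} then goes through with $I^n_t:=n^{-2}A^{-1}(u_n(t))$.

If \eqref{eq:simple} fails, there are $\delta\in(0,1/3)$ and $w_k\to\infty$ with $L(w_k/h(w_k))\le(1-3\delta)L(w_k)$. Choose $n=n_k$ with $r_n\sim(1-\delta)L(w_k)$. Then $u_n(1)\le w_k$ for large $k$. Along a further subsequence, $L(u_n(1)/g_n)/r_n$ therefore converges to some $t\le1-2\delta$. Along this subsequence $n^{-1}X_{u_n(1)}\Rightarrow Z_t$. For $t>0$ this follows from Propositions \ref{prop:deep}(i) and \ref{prop:squeeze}. For $t=0$ it follows because $u_n(1)\le g_nu_n(\varepsilon)$ eventually, for every $\varepsilon>0$. By scaling, $Z_t$ has the law of $t^{1/d}Z_1$ when $d\le2$, and this differs from the law of $Z_1$.
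\end{proof}

\appendix

\section{A convergence lemma}

In this appendix all the functions are deterministic.

\begin{lemma}[Composition]\label{lem:comp}
Let $Y^n$ be c\`adl\`ag paths converging locally uniformly to a continuous path $W$. Let $I^n$ and $I$ be non-decreasing, right-continuous functions vanishing at $0$, with $I^n_t\to I_t$ for all rational $t$. Put $X^n:=Y^n\circ I^n$, $Z:=W\circ I$ and $\mathcal Z_t:=W([I_{t-},I_t])$.
\begin{enumerate}[(a)]
\item If $t_n\to t$, then $\mathrm{dist}(X^n_{t_n},\mathcal Z_t)\to0$. The $X^n$ are uniformly bounded on compact sets. They converge to $Z$ in $L_{1,\mathrm{loc}}$, and uniformly on compact sets of continuity points of $I$.
\item If each $I^n$ is continuous and $I$ is continuous at $T$, then the graph of $X^n$ over $[0,T]$ converges in Hausdorff distance to $\{(t,z):t\le T,\ z\in\mathcal Z_t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
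If $t_n\to t$, monotonicity gives $I_{t-}\le\liminf I^n_{t_n}\le\limsup I^n_{t_n}\le I_t$. This proves the first claim of (a). The uniform statements follow by compactness. Convergence in $L_{1,\mathrm{loc}}$ follows by bounded convergence, since $I$ has countably many jumps.

For (b), part (a) shows that the graph of $X^n$ eventually lies in any neighbourhood of the limiting set, which is compact. It remains to approximate each point $(t,W_s)$ with $I_{t-}\le s\le I_t$. If $I$ is continuous at $t$, use $(t,X^n_t)$. Otherwise $0<t<T$. For each small $\delta>0$, the set $I^n([t-\delta,t+\delta])$ is an interval, and
\[ \limsup_nI^n_{t-\delta}\le s\le\liminf_nI^n_{t+\delta}. \]
A diagonal argument gives $t_n\to t$ with $I^n_{t_n}\to s$, and then $X^n_{t_n}\to W_s$.
\end{proof}

\end{document}
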